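\documentclass[final]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\TJ}{T_{\mathrm J}}
\newcommand{\TI}{T^*_{\mathrm I}}
\allowdisplaybreaks

\begin{document}
\title{Exact Throughput of Uncoordinated Gaussian Multiple Access with Poisson Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Poisson number of devices send payloads of a fixed rate to one receiver, without coordination or feedback. For the Gaussian channel without fading, we determine the largest mean number of payloads that can be delivered, over all codes and decoders, at every arrival rate, data rate and signal-to-noise ratio (SNR). Thinning the arrivals and decoding jointly is exactly optimal. The closest earlier converse for arbitrary codes left a gap of one bit. For every fading law we prove a two-sided bound. It gives the high-SNR limit and, for Rayleigh fading, the first two terms of the throughput under heavy load. Dhillon, Huang, Viswanathan and Valenzuela stated that thinning with joint decoding is optimal under fading as well. We show that this cannot hold for all fading laws: random transmit powers can do better by any factor below $e$. The exact optimum under Rayleigh fading at finite SNR and finite load remains open.
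\end{abstract}

\section{Introduction}

In a machine-to-machine uplink, devices wake up at random and each has one payload to deliver. Scheduling them is costly, so one would like to know how much can be delivered without it. Dhillon, Huang, Viswanathan and Valenzuela~\cite{DHVV} posed this question for Poisson arrivals and a common data rate. Their main result~\cite[Theorem~2]{DHVV} states that the following strategy is optimal. Each device transmits with some probability $\Theta$, at full power and from a Gaussian codebook. The receiver jointly decodes as many devices as it can and treats the others as noise.

The converse given in~\cite{DHVV} makes two assumptions. It counts undecoded devices as Gaussian noise, which gives a sufficient condition for decoding but not a necessary one. It also takes all transmitting devices to use the same power. It therefore does not exclude a gain from structured codes, superposition, repetition or random power levels. This paper gives a converse that covers all of these.

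\subsection{Related Work}

Earlier results fall into three groups.

First, random access has been optimized within prescribed families of schemes. Examples are slotted ALOHA with multipacket reception~\cite{GVS,GSP}, $T$-fold ALOHA~\cite{OP}, repetition with interference cancellation~\cite{Liva}, and multiple power levels~\cite{Metzner,Choi}. The expression in our main formula is the familiar throughput of ALOHA with a receiver that resolves up to $k$ packets. What is new is that no other scheme exceeds it.

Second, there are bounds for arbitrary codes. The closest work is that of Minero, Franceschetti and Tse~\cite{MFT}, in which randomly active users may send several independent streams. They find the symmetric throughput exactly for a deterministic channel, and to within one bit for the Gaussian channel. We borrow two of their observations: a message that survives some interferers also survives fewer, and decoded messages can be subtracted to give a sum-rate constraint. We treat the single fixed payload of~\cite{DHVV}, and do not determine their multi-stream throughput. In the per-user error framework of Polyanskiy~\cite{Pol}, Ngo et al.~\cite{Ngo} give achievability bounds for a random number of users and discuss the obstacles to a general converse.

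Third, under fading, decoding the strong users and treating the weak ones as noise goes back to Bettesh and Shamai~\cite{BS}. Kowshik and Polyanskiy~\cite{KP} describe this as the best known inner bound for per-user error, and give outer bounds that do not meet it. See also the survey~\cite{ARF}.

\subsection{Contributions}

{\em Exact optimum without fading:} Let $\lambda$ be the mean number of arrivals, $R$ the data rate and $\mu$ the SNR. Let $k$ be the largest integer with $kR\le\log(1+k\mu)$. We prove that the largest achievable mean number of delivered payloads is
\begin{equation}\label{eq:main}
c_k(\lambda)=\max_{0\le\theta\le\lambda}\ \theta e^{-\theta}\sum_{j=0}^{k-1}\frac{\theta^j}{j!}.
\end{equation}
This holds for all $\lambda$, $R$ and $\mu$, including overload (Theorem~\ref{thm:exact}). The proof bounds an arbitrary code by a birth process with nonincreasing rates, and then shows that equal rates are best.

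{\em A converse for every fading law:} The same method gives a two-sided bound under fading (Theorem~\ref{thm:general}), even if devices know their own channels. The bound is exact for some bounded fading laws, and asymptotically exact at high SNR for the fading law of~\cite{DHVV}. For Rayleigh fading it identifies the leading loss from the sum capacity under heavy load (Theorem~\ref{thm:load}).

{\em Failure of general optimality:} The argument of~\cite{DHVV} does not use the form of the fading law. We exhibit laws for which its conclusion fails by any factor below $e$ (Theorem~\ref{thm:counter}).

\section{System Model}

\begin{table}
\centering
\caption{Notation Summary}
\begin{tabular}{|c|l|}
\hline
\textbf{Notation} & \textbf{Description}\\ \hline
$\lambda$; $K$ & Mean and actual number of arrivals in a slot\\ \hline
$R$; $\mu$ & Common rate; reference SNR\\ \hline
$g_i$; $g(B)$ & Gain of user $i$; sum of the gains in a set $B$\\ \hline
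$T^*$; $\TI$ & Optimum for uninformed; informed users\\ \hline
$\TJ$ & Value of thinning with joint decoding\\ \hline
$\pi_j(\theta)$; $F_j(\theta)$ & $e^{-\theta}\theta^j/j!$; $\pi_0(\theta)+\dots+\pi_j(\theta)$\\ \hline
$c_k(\lambda)$ & $\max_{0\le\theta\le\lambda}\theta F_{k-1}(\theta)$, with $c_0=0$\\ \hline
\end{tabular}
\end{table}

Logarithms are natural, and $\lambda,R,\mu>0$. A slot has $n$ complex channel uses and $K\sim\Pois(\lambda)$ users. User $i$ has a message $W_i$, uniform on $M_n$ values, and a channel coefficient $h_i$ that is constant over the slot. The $h_i$ are i.i.d., and $g_i=|h_i|^2$. The receiver observes
\begin{equation}
Y=Z+\sum_{i=1}^K h_iX_i,\qquad \|X_i\|^2\le n\mu,
\end{equation}
where $Z\sim\mathcal{CN}(0,I_n)$. The number of users, the messages, the coefficients and the noise are independent.

\begin{definition}[Uncoordinated strategy]
Each user independently draws a codebook of $M_n$ codewords from a common distribution, and sends the codeword indexed by its message. The distribution is arbitrary, subject to the power constraint. For \emph{informed} users it may depend on the user's own $h_i$. The receiver knows $K$, the codebooks and the coefficients, and outputs an estimate $\hat W_i$ for each user.
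\end{definition}

Silence is the all-zero codebook. Random choices of power, subband or repetition pattern are all part of the codebook. In~\cite{DHVV} the receiver learns the codebooks and coefficients from preambles of negligible length. We build this knowledge into the model, which can only strengthen a converse. We write $b_i(w)$ for $h_i$ times the $w$th codeword of user $i$, so that $\|b_i(w)\|^2\le n\mu g_i$.

\begin{definition}[Optimum]
$T^*$ is the supremum of $\limsup_n\E|\{i:\hat W_i=W_i\}|$ over sequences of strategies for uninformed users with $\liminf_n n^{-1}\log M_n\ge R$. For informed users the supremum is $\TI$.
\end{definition}

The outage probability is $1-T^*/\lambda$ and the throughput is $RT^*$. For an outage limit $\delta\in(0,1]$, the maximum throughput is
\begin{equation}
S^*=\sup\{RT^*:\ R>0,\ T^*\ge(1-\delta)\lambda\}.
\end{equation}

In the strategy of~\cite{DHVV}, each user joins the transmitting set $\cT$ with probability $\Theta$. The receiver decodes a largest set $\cL\subseteq\cT$ such that
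\begin{equation}\label{eq:joint}
|B|R\le\log\Big(1+\frac{\mu g(B)}{1+\mu g(\cT\setminus\cL)}\Big)\quad\text{for all }B\subseteq\cL .
\end{equation}
We put $\TJ=\sup_\Theta\E|\cL|$.\footnote{The formula printed in~\cite[Theorem~2]{DHVV} is obtained from $\E|\cL|$ by factoring $\E[|\cT|\cdot|\cL|/|\cT|]$ and interchanging a maximum with an expectation. We use $\E|\cL|$ itself, which is what the strategy attains.}

For achievability we use the Gaussian multiple access coding theorem~\cite{CT} in the following form. Let finitely many users have independent Gaussian codebooks, with $\mu g_i$ denoting their received powers. If~\eqref{eq:joint} holds strictly for all nonempty $B\subseteq\cL$, then $\cL$ can be decoded with vanishing error probability. Apply this at rates slightly below $R$, average by dominated convergence, and let the rates increase to $R$ slowly with $n$. This gives $\TJ\le T^*$.

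\section{Birth Processes and Decoding Chains}

This section contains the three lemmas behind the converse. The first two do not involve the channel.

\subsection{An Extremal Problem for Birth Processes}

\begin{lemma}[Equal rates are best]\label{lem:birth}
Let $k\ge1$ and $\lambda\ge\rho_0\ge\dots\ge\rho_{k-1}\ge\rho_k=0$. Let $N(t)$ start at $0$ and jump from $j$ to $j+1$ at rate $\rho_j$. Then
\[
V:=\E\,\rho_{N(1)}\le c_k(\lambda).
\]
\end{lemma}

\begin{proof}
$V$ is a smooth function of the rates, which range over a compact set. Take a maximizer and put $\rho=\rho_0$, which is positive. Let $m$ be the number of rates equal to $\rho$. If $m=k$, then $V=\rho F_{k-1}(\rho)\le c_k(\lambda)$. We suppose that $m<k$ and derive a contradiction. We have $\rho_m>0$, since otherwise $V=\rho F_{m-1}(\rho)<\rho F_{k-1}(\rho)$. Below, $\pi_j$ and $F_j$ are evaluated at $\rho$ unless an argument is shown.

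Let $\xi_0=0,\xi_1,\dots$ be the discrete chain that moves from $j$ to $j+1$ with probability $\rho_j/\rho$ and otherwise stays. Then $N$ is $\xi$ run by a Poisson clock of rate $\rho$. The numbers $p_i=\E\rho_{\xi_{i-1}}/\rho$ are nonincreasing and tend to zero. They equal $1$ for $i\le m$, and $p_{m+1}>0$. Hence there is an integer random variable $\Lambda\ge m$ with $\Prb(\Lambda\ge i)=p_i$ and $\Prb(\Lambda>m)>0$.

We compute two derivatives. Multiplying all rates by $t$ leaves $\xi$ unchanged and gives
\[
V=t\rho\sum_{i\ge1}p_i\pi_{i-1}(t\rho)=t\rho\,\E F_{\Lambda-1}(t\rho).
\]
Since $F_{l-1}'=-\pi_{l-1}$ and $\rho\pi_{l-1}=l\pi_l$, the derivative at $t=1$ is
\begin{equation}\label{eq:dall}
\rho\,\E[F_{\Lambda-1}-\Lambda\pi_\Lambda].
\end{equation}

Next replace only the first $m$ rates by $x$. Let $\gamma_{j,x}(u)=x\pi_{j-1}(xu)$ be the density of a sum of $j$ independent exponentials of rate $x$. Conditioning on the time at which $N$ reaches $m$ gives
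\[
V=xF_{m-1}(x)+\sum_{i>m}p_i\,(\gamma_{m,x}*\gamma_{i-m,\rho})(1).
\]
We have $x\,\partial_x\gamma_{m,x}=m(\gamma_{m,x}-\gamma_{m+1,x})$ and $\gamma_{i,\rho}(1)=\rho\pi_{i-1}$. So at $x=\rho$, the quantity $x\,\partial_xV$ equals
\begin{align}
&\rho(F_{m-1}-m\pi_m)+m\rho\sum_{i>m}p_i(\pi_{i-1}-\pi_i)\nonumber\\
&\qquad=\rho(F_{m-1}-m\,\E\pi_\Lambda).\label{eq:dtop}
\end{align}

Because $\rho_m<\rho$, we may lower the first $m$ rates slightly. Thus~\eqref{eq:dtop} is nonnegative:
\begin{equation}\label{eq:opt1}
m\,\E\pi_\Lambda\le F_{m-1}.
\end{equation}
We may also scale the remaining rates slightly up or down. Thus~\eqref{eq:dall} and~\eqref{eq:dtop} are equal, that is,
\begin{equation}\label{eq:opt2}
\E\Delta(\Lambda)=0,\quad\text{where }\Delta(l)=\sum_{j=m}^{l-1}(\pi_j-\pi_l).
\end{equation}

If $\rho\le m$, then $\pi_m>\pi_{m+1}>\cdots$. So $\Delta(l)>0$ for $l>m$, which contradicts~\eqref{eq:opt2}.

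If $\rho>m$, put $\Psi(l)=\Delta(l)+(\rho-m)(\pi_l-\pi_m)$. Then $\Psi(m)=0$, and
\begin{align*}
\Psi(l+1)-\Psi(l)&=(\rho-l-1)(\pi_{l+1}-\pi_l)\\
&=\frac{(\rho-l-1)^2}{l+1}\,\pi_l\ge0 .
\end{align*}
Hence $\E\Psi(\Lambda)\ge0$, and~\eqref{eq:opt2} gives $\E\pi_\Lambda\ge\pi_m$. But $\rho>m$ implies $\pi_0<\dots<\pi_m$, so $m\pi_m>F_{m-1}$. This contradicts~\eqref{eq:opt1}.
\end{proof}

\subsection{Monotone Decoding Rules}

Suppose that each user carries a mark in some measurable space. A \emph{monotone rule} is a measurable function $d(x,A)\in\{0,1\}$ of a mark $x$ and a finite multiset $A$ of marks, which is nonincreasing in $A$. It is meant to say that $x$ is decodable against the interferers $A$. A \emph{chain} is a sequence $(a_1,\dots,a_m)$ with $d(a_j,\{a_1,\dots,a_{j-1}\})=1$ for every $j$.

\begin{lemma}[Chain bound]\label{lem:chain}
Let $x_0,x_1,\dots$ be i.i.d.\ marks, independent of $K\sim\Pois(\lambda)$. Let $\mathcal C$ be the event that some $k+1$ of $x_0,\dots,x_K$ form a chain in some order. For every monotone rule and every $k\ge0$,
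\[
\E\sum_{i=1}^K d\big(x_i,\{x_j\}_{1\le j\le K,\,j\ne i}\big)\le c_k(\lambda)+\lambda\Prb(\mathcal C).
\]
\end{lemma}

\begin{proof}
Since $j\pi_j(\lambda)=\lambda\pi_{j-1}(\lambda)$, the left side equals $\lambda\,\E d(x_0,\{x_1,\dots,x_K\})$. This settles $k=0$, so let $k\ge1$.

Realize $x_1,\dots,x_K$ as the arrivals in $[0,1]$ of a marked Poisson process of rate $\lambda$ on $[0,\infty)$. Scan the arrivals in time order. Accept a mark $x$ if $d(x,A')=1$, where $A'$ consists of the marks \emph{accepted} so far, and stop after $k$ acceptances. Rejected marks are ignored. Let $A_j$ consist of the first $j$ accepted marks, and put
\[
\rho_j=\lambda\,\Prb\big(d(x_0,A_j)=1\mid A_j\big)\ \ (j<k),\qquad\rho_k=0 .
\]
If some $\rho_j$ vanishes, set the later ones to zero. By monotonicity, $\lambda\ge\rho_0\ge\rho_1\ge\cdots$.

Condition on the past up to the $j$th acceptance, where $\rho_j>0$. The wait for the next acceptance is exponential with rate $\rho_j$. The next accepted mark is independent of this wait, and its law depends only on $A_j$. Therefore, given the whole sequence of accepted marks, the number $N(t)$ accepted by time $t$ is a birth process as in Lemma~\ref{lem:birth}.

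Let $A=A_{N(1)}$. By monotonicity, the quantity to be bounded is at most $\lambda\,\E d(x_0,A)$. The event $N(1)<k$ contributes $\E\rho_{N(1)}\le c_k(\lambda)$. If $N(1)=k$ and $d(x_0,A)=1$, then the accepted marks followed by $x_0$ form a chain, so $\mathcal C$ occurs.
\end{proof}

\subsection{A Sum-Rate Bound for Lists}

The last lemma is a list version of the strong converse for the Gaussian multiple access channel, due to Fong and Tan~\cite{FT}. We include a proof in Appendix~\ref{app:list}. It uses the subspace decomposition found in Han and Yagi~\cite{HY}, who credit the idea to Tan.

\begin{lemma}[List converse]\label{lem:list}
Fix $m\ge1$ and $P_1,\dots,P_m\ge0$ with $mR>\log(1+\sum_iP_i)$. Let $\liminf_n n^{-1}\log M_n\ge R$ and $\log J_n=o(n)$. Consider codebooks with $\|b_i(w)\|^2\le nP_i$, and a list of at most $J_n$ message tuples computed from $Z+\sum_{i=1}^m b_i(W_i)$. The probability that the list contains $(W_1,\dots,W_m)$ tends to zero, uniformly over codebooks and lists.
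\end{lemma}

\section{Optimal Uncoordinated Multiple Access}

We now combine the lemmas into a bound for every fading law, and then specialize it.

\subsection{The General Bound}

Let $g_0,g_1,\dots$ be i.i.d.\ gains, independent of $K\sim\Pois(\lambda)$. Call a set $B$ \emph{feasible} if $|B|R\le\log(1+\mu g(B))$. Define
\begin{align*}
\alpha_k&=\Prb\big(\text{some }B\subseteq\{1,\dots,k\}\text{ is not feasible}\big),\\
\beta_k&=\Prb\big(\text{some }B\subseteq\{0,\dots,K\}\text{ of size }k+1\text{ is feasible}\big).
\end{align*}

\begin{theorem}[Bound for all codes]\label{thm:general}
For every fading law and every integer $k\ge0$,
\[
(1-\alpha_k)\,c_k(\lambda)\le\TJ\le T^*\le\TI\le c_k(\lambda)+\lambda\beta_k .
\]
\end{theorem}

\begin{proof}
{\bf (Converse)} Fix a sequence of strategies for informed users. Give user $i$ the mark $x_i=(g_i,b_i,W_i)$. The marks are i.i.d.\ and independent of $Z$.

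Given $Z$, we define a rule as follows. For a user $x$ and a set $B$ of other users, consider a receiver that knows their codebooks and sees $Z$ plus the received codewords of $x$ and $B$ only. Let $q(x\mid B)$ be the posterior probability that this receiver assigns to the true message of $x$. Put
\[
d(x,A)=1\iff q(x\mid B)\ge1/n\ \text{ for all }B\subseteq A .
\]
This rule is monotone for each value of $Z$.

We first show that correctly decoded users almost always have $d=1$. Condition on $K$, and fix a user $i$ and a set $B$ of other users. Reveal all codebooks and coefficients, the signal $Z+\sum_{j\in B\cup\{i\}}b_j(W_j)$, and the messages of the users outside $B\cup\{i\}$. These data determine $Y$, and hence $\hat W_i$. The users outside $B\cup\{i\}$ are independent of the rest, so the posterior of $W_i$ given these data is the one that defines $q(x_i\mid B)$. Consequently
\[
\Prb\big(\hat W_i=W_i,\ q(x_i\mid B)<1/n\ \big|\ K\big)\le1/n .
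\]
Sum over $i$ and $B$, and use $\E[K2^{K-1}]=\lambda e^\lambda$. Applying Lemma~\ref{lem:chain} conditionally on $Z$, we get
\begin{equation}\label{eq:finite}
\E|\{i:\hat W_i=W_i\}|\le c_k(\lambda)+\lambda\Prb(\mathcal C)+\lambda e^\lambda/n .
\end{equation}

It remains to bound $\Prb(\mathcal C)$. Let $m=k+1$, and suppose that $(x_1,\dots,x_m)$ is a chain. Put $Y_j=Z+\sum_{i\le j}b_i(W_i)$. Given $Y_m$ and the codebooks, at most $n$ messages of user $m$ have posterior at least $1/n$, and $W_m$ is one of them. Subtracting each candidate codeword gives at most $n$ candidates for $Y_{m-1}$. Continuing in this way produces a list of at most $n^m$ tuples. The list depends only on $Y_m$ and the codebooks, and it contains $(W_1,\dots,W_m)$ whenever these users form a chain.

Apply Lemma~\ref{lem:list} conditionally on the gains and codebooks, with $P_i=\mu g_i$. By dominated convergence,
\[
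\Prb\big((x_1,\dots,x_m)\text{ is a chain and is not feasible}\big)\to0 .
\]
The expected number of ordered $m$-tuples among $K+1$ users is finite. Hence $\limsup_n\Prb(\mathcal C)\le\beta_k$, and~\eqref{eq:finite} gives the converse.

{\bf (Achievability)} Choose $\Theta=\theta/\lambda$, so that $|\cT|\sim\Pois(\theta)$. Given $|\cT|=j\le k$, the set $\cL=\cT$ satisfies~\eqref{eq:joint} with probability at least $1-\alpha_k$. Thus
\[
\E|\cL|\ge(1-\alpha_k)\sum_{j\le k}j\pi_j(\theta)=(1-\alpha_k)\,\theta F_{k-1}(\theta).
\]
Maximize over $\theta\le\lambda$.
\end{proof}

\begin{remark}[List decoding]
The converse remains valid if the receiver may list $J_n=e^{o(n)}$ messages for each user. Replace the threshold $1/n$ by $1/(nJ_n)$. In particular, it covers unsourced random access~\cite{Pol} with an output list of that size.
\end{remark}

\subsection{The Exact Optimum}

For $P\ge0$, let $\kappa(P)$ be the largest integer $j\ge0$ with $jR\le\log(1+jP)$. By concavity, this inequality holds for all integers $0\le j\le\kappa(P)$.

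\begin{theorem}[Exact optimum]\label{thm:exact}
Without fading, that is, for $g\equiv1$,
\[
\TJ=T^*=\TI=c_k(\lambda),\qquad k=\kappa(\mu),
\]
for all $\lambda$, $R$ and $\mu$. The same equalities hold under any fading law supported in an interval $[g_-,g_+]$ with $\kappa(\mu g_-)=\kappa(\mu g_+)=k$.
\end{theorem}

\begin{proof}
Every set of at most $k$ users is feasible, and no set of $k+1$ users is. So $\alpha_k=\beta_k=0$ in Theorem~\ref{thm:general}.
\end{proof}

\begin{remark}[Optimal transmission probability]
For $k\ge1$, the derivative of $\theta F_{k-1}(\theta)$ is $F_{k-1}(\theta)-\theta\pi_{k-1}(\theta)$. The ratio of these two terms is $\sum_{j<k}(k-1)!/(j!\,\theta^{k-j})$, which decreases strictly from $\infty$ to $0$. Hence the derivative has a unique positive zero $\theta_k$, and $\Theta=\min(1,\theta_k/\lambda)$ is optimal.
\end{remark}

\begin{corollary}[Maximum throughput]
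Without fading,
\[
S^*=\max\Big\{\frac{c_k(\lambda)}{k}\log(1+k\mu):\ k\ge1,\ c_k(\lambda)\ge(1-\delta)\lambda\Big\}.
\]
\end{corollary}

\begin{proof}
The largest rate with $\kappa(\mu)=k$ is $k^{-1}\log(1+k\mu)$.
\end{proof}

The case of informed users is left open in~\cite{DHVV}. We can settle it for bounded gains when the load is high enough.

\begin{corollary}[Informed users]
Let $g\le g_+$ almost surely, and let $k=\kappa(\mu g_+)\ge1$. If $\lambda\,\Prb(\kappa(\mu g)=k)\ge\theta_k$, then $\TI=\theta_kF_{k-1}(\theta_k)$.
\end{corollary}

\begin{proof}
The upper bound holds because $\beta_k=0$. For the lower bound, let only the users with $\kappa(\mu g)=k$ transmit, and thin them to mean $\theta_k$. Every set of at most $k$ of them is feasible.
\end{proof}

\subsection{Fading at High SNR and Under Heavy Load}

The next result applies in particular to the combination of path loss, shadowing and Rayleigh fading in~\cite{DHVV}.

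\begin{corollary}[High SNR]\label{cor:snr}
Fix $\lambda$ and any law of $g$ on $(0,\infty)$. Let $R=r\log\mu$, where $r>0$ and $1/r$ is not an integer. As $\mu\to\infty$, each of $\TJ$, $T^*$ and $\TI$ tends to $c_{\lfloor1/r\rfloor}(\lambda)$.
\end{corollary}

\begin{proof}
Put $k=\lfloor1/r\rfloor$, so that $kr<1<(k+1)r$. For every nonempty finite $B$ we have $\log(1+\mu g(B))/\log\mu\to1$ almost surely. Hence $\alpha_k$ and $\beta_k$ tend to zero.
\end{proof}

Under Rayleigh fading, the sum capacity gives $S^*\le\log(1+\mu\lambda)$. The following theorem finds the leading loss from this bound. Its proof is in Appendix~\ref{app:load}.

\begin{theorem}[Heavy load]\label{thm:load}
Let $g$ be exponential with mean $1$, and fix $\mu$ and $\delta\in(0,1]$. As $\lambda\to\infty$,
\[
S^*=\log(\mu\lambda)-(1+o(1))\frac{(\log\lambda)^{3/2}}{\sqrt\lambda}.
\]
The same expansion holds if $T^*$ is replaced by $\TJ$ or $\TI$ in the definition of $S^*$.
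\end{theorem}

\subsection{Joint Decoding Is Not Always Optimal}

Without fading, Theorem~\ref{thm:exact} shows that random power levels cannot improve on joint decoding. With a large near--far disparity they can. The construction adapts the classical use of power levels for capture~\cite{Metzner}.

\begin{theorem}[Counterexample]\label{thm:counter}
For every $c<e$ there are $\lambda$, $R$, $\mu$ and a fading law for which $T^*>c\,\TJ$. The better strategy uses Gaussian codebooks, random powers independent of the gains, and single-user decoding.
\end{theorem}

\begin{proof}
Fix $\lambda$, a number $q\in(0,1)$, an integer $m\ge1$, and any law on $(0,\infty)$ for a fading factor $f$. Independently of $f$, a user is \emph{near} with probability $q$, and then $g=f$. Otherwise it is \emph{far}, and $g=\mu^{-1/2}f$. Put $\varepsilon=1/(4m)$ and $R=(\frac12+\varepsilon)\log\mu$, and let $\mu\to\infty$.

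Fix $K$ and the factors $f_i$. For large $\mu$, condition~\eqref{eq:joint} fails if $\cL$ contains a far user or two users. It also fails for a single near user if anyone else transmits, because its signal-to-interference ratio is then $O(\mu^{1/2})$. So $\cL$ is empty unless exactly one user transmits and that user is near. How large $\mu$ must be does not depend on $\Theta$. By dominated convergence,
\[
\limsup_{\mu\to\infty}\TJ\le\max_\theta q\theta e^{-\theta}=q/e .
\]

Now let every user pick a level $i$ uniformly from $\{0,\dots,m-1\}$ and transmit at the fraction $\mu^{-2\varepsilon i}$ of full power. Consider a near user at level $i$, and suppose that all other users are far and at levels greater than $i$. Its received power has order $\mu^{1-2\varepsilon i}$. The interference plus noise is $O(\mu^{1/2-2\varepsilon(i+1)})$, since this exponent is nonnegative. The ratio has order at least $\mu^{1/2+2\varepsilon}$, so the user is decodable for large $\mu$.

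The condition on the other users has probability at least $\exp(-q\lambda-\lambda(i+1)/m)$. Therefore
\[
\liminf_{\mu\to\infty}T^*\ge q\lambda e^{-q\lambda}\,\frac1m\sum_{i=1}^me^{-\lambda i/m}.
\]
As $m\to\infty$, the right side tends to $qe^{-q\lambda}(1-e^{-\lambda})$. Take $\lambda$ large, then $q$ small, then $m$ large, and finally $\mu$ large.
\end{proof}

\begin{remark}[Scope of the example]
The factor $f$ may include shadowing and Rayleigh fading. However, the users sit at two distances, whereas~\cite{DHVV} places them uniformly in a disk. We do not decide whether $T^*=\TJ$ for that placement at finite SNR. There is no conflict with Corollary~\ref{cor:snr}, because here the fading law changes with $\mu$.
\end{remark}

\section{Numerical Results}

Table~\ref{tab:values} evaluates Theorem~\ref{thm:exact} at $\mu=0$~dB, for loads $\lambda\ge\theta_k$ and the largest rate with $\kappa(\mu)=k$. A scheduler delivers $\E\min(K,k)$ payloads, which tends to $k$ as the load grows. The ratio $T^*/k$ is thus the fraction of the scheduled performance that uncoordinated access retains in overload. For $k=1$, no code improves on the $1/e$ of slotted ALOHA. The throughputs in the table are of the order of one bit, so a one-bit approximation says little in this range.

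\begin{table}[t]
\centering
\caption{Optimum without fading for $\mu=0$ dB and $\lambda\ge\theta_k$}
\label{tab:values}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$k$ & $R$ (bps/Hz) & $\theta_k$ & $T^*$ & $T^*/k$ & $RT^*$ (bps/Hz)\\ \hline
1 & 1.000 & 1.00 & 0.368 & 0.37 & 0.37\\
2 & 0.792 & 1.62 & 0.840 & 0.42 & 0.67\\
3 & 0.667 & 2.27 & 1.371 & 0.46 & 0.91\\
4 & 0.580 & 2.95 & 1.942 & 0.49 & 1.13\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}

We found the exact optimum of uncoordinated Gaussian multiple access with Poisson arrivals and a fixed rate, when there is no fading. Thinning with joint decoding attains it at every load, rate and SNR. Under fading, the same strategy is asymptotically optimal in the high-SNR and heavy-load regimes studied here, but it is not optimal for every law.

We have not obtained an exact formula for general fading at finite parameters. The main open case is whether $T^*=\TJ$ for Rayleigh fading. Our converse allows users to know their gains, so settling that case will probably require an argument that exploits their ignorance. Feedback and short payloads also lie outside our results.

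\appendices

\section{Proof of Lemma~\ref{lem:list}}\label{app:list}

Put $P=\sum_iP_i$, $U_i=b_i(W_i)$ and $Y=Z+\sum_iU_i$. Let $\Sigma_i=\E[U_iU_i^*]$. The matrix $\sum_i\Sigma_i$ has trace at most $nP$. So its eigenvectors with eigenvalues above $\sqrt n$ span a subspace $\mathcal H$ of dimension $D\le P\sqrt n$. A prime denotes projection onto $\mathcal H$, and a double prime denotes projection onto $\mathcal H^\perp$.

For $i\ne j$, independence gives
\[
\E|\langle U_i'',U_j''\rangle|^2=\operatorname{tr}(\Sigma_i''\Sigma_j'')\le Pn^{3/2},
\]
where $\Sigma_i''=\E[U_i''U_i''^*]$. Also $\E|\langle U_i'',Z\rangle|^2\le nP$ and $\|U_i''\|^2\le nP_i$. Write $o_{\mathrm p}(n)$ for a term that is $o(n)$ in probability, uniformly over codebooks. Then $\|Z\|^2=n+o_{\mathrm p}(n)$ and
\[
\|Y''\|^2\le n(1+P)+o_{\mathrm p}(n),\qquad\E\|Y'\|^2\le mnP+D .
\]

Let $\phi$ be the noise density. Let $\psi$ be the centered complex Gaussian density with variance $n$ on $\mathcal H$ and $1+P$ on $\mathcal H^\perp$. Then
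\begin{align*}
\log\frac{\phi(Z)}{\psi(Y)}&=D\log n+(n-D)\log(1+P)\\
&\quad+\frac{\|Y'\|^2}{n}+\frac{\|Y''\|^2}{1+P}-\|Z\|^2\\
&\le n\log(1+P)+o_{\mathrm p}(n).
\end{align*}
Choose $\Gamma$ with $\log(1+P)<\Gamma<mR$. The event $\phi(Z)>e^{n\Gamma}\psi(Y)$ has vanishing probability. The probability that it does not occur and that the list is correct is at most
\[
M_n^{-m}\int J_n\,e^{n\Gamma}\psi(y)\,dy=J_ne^{n\Gamma}M_n^{-m}\to0 .
\]
This proves the lemma.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:load}}\label{app:load}

Put $L=\log(\mu\lambda)$ and $s=\sqrt{(\log\lambda)/\lambda}$. The claimed value is $L-(1+o(1))Ls$. Throughout, $\lambda$ is large.

{\bf (Converse)} The sum $G=g_0+\dots+g_K$ satisfies $\E e^{tG}=(1-t)^{-1}e^{\lambda t/(1-t)}$. Chernoff's bound with $t=2s$ gives $\Prb(G>\lambda(1+4s))\le\lambda^{-3}$. Put
\[
L'=\log(1+\mu\lambda(1+4s))=L+O(s).
\]
If $R>L'$, Theorem~\ref{thm:general} with $k=0$ gives
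\[
R\TI\le R\lambda(\lambda+1)\exp(-(e^R-1)/\mu),
\]
which tends to zero uniformly in such $R$. If $R\le L'$, take $k=\lfloor L'/R\rfloor\ge1$. Then $\beta_k\le\lambda^{-3}$, and
\[
R\TI\le L'c_k(\lambda)/k+L'\lambda^{-2}.
\]

Fix $\eta\in(0,1)$ and put $s'=(1-\eta)s$. It suffices to show that $\theta F_{k-1}(\theta)\le k(1-s')$ for all $k\ge1$ and $\theta\le\lambda$. This is clear if $\theta\le k(1-s')$. Otherwise $\theta\ge1/2$. For $X\sim\Pois(\theta)$ we have
\[
\theta F_{k-1}(\theta)=\E[X;X\le k]\le k\,\Prb(X\le k),
\]
and
\[
\Prb(X>k)\ge\Prb(X>\theta+x\sqrt\theta),\qquad x=\frac{s'\sqrt\theta}{1-s'} .
\]
If $\theta\le\lambda/\log\lambda$, then $x\le2$. The last probability is then bounded below by a positive constant, by the central limit theorem for large $\theta$ and trivially for bounded $\theta\ge1/2$. If $\theta>\lambda/\log\lambda$, the Berry--Esseen theorem bounds it below by $\lambda^{-(1-\eta)^2/2-o(1)}-O(s)$. In both cases it exceeds $s'$, as required.

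{\bf (Achievability)} Take $\Theta=1$, $k=\lceil\lambda(1+s)\rceil$ and $R=(L-3s)/k$. Call a user \emph{weak} if its gain is below $\tau=\lambda^{-4/5}$, and \emph{strong} otherwise. The two populations are independent. With probability $1-O(1/\lambda)$ there are at most $2\lambda^{1/5}$ weak users. Treating them as noise then replaces $\mu$ by at least
\[
\mu'=\mu/(1+2\mu\lambda^{-3/5})=\mu(1-o(s)).
\]

Strong gains are distributed as $\tau+E$, with $E$ a standard exponential. Take $k$ independent such gains $\tau+E_i$, and let $G_j$ be the sum of the $j$ smallest. We claim that, with probability $1-O(1/\lambda)$,
\begin{equation}\label{eq:claim}
\mu'G_j\ge e^{jR}-1\quad\text{for all }0\le j\le k .
\end{equation}

We have $G_j\ge j\tau$, and $G_j\ge\sum_i\min(E_i,a)-(k-j)a$ for every $a>0$. A sum of independent nonnegative variables $V_i$ falls $t$ below its mean with probability at most $\exp(-t^2/(2\sum_i\E V_i^2))$. Take $t=2ks$ and use $\E E_i^2=2$. For each $a$, with probability at least $1-1/\lambda$,
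\[
G_j\ge\ell_a(j):=k(1-e^{-a}-2s)-(k-j)a\quad\text{for all }j .
\]
These lower bounds are affine in $j$, while $e^{jR}-1$ is convex. So it is enough to check~\eqref{eq:claim} at the ends of the following four real intervals. We use $e^{jR}\le(\mu\lambda)^{j/k}$ and put $j_1=k(1-1/(2L))$.
\begin{enumerate}
\item On $[0,k/6]$, use $j\tau$. Equality holds at $0$. At $k/6$ the bound has order $\lambda^{1/5}$, which exceeds $(\mu\lambda)^{1/6}$.
\item On $[k/6,k/2]$, use $\ell_{1/4}\ge k/100$. This dominates $(\mu\lambda)^{1/2}$.
\item On $[k/2,j_1]$, use $\ell_1$. At $k/2$ it is at least $k/10$. At $j_1$ we have $\mu'\ell_1=(1-e^{-1}-o(1))\mu\lambda>e^{-1/2}\mu\lambda\ge e^{j_1R}$.
\item On $[j_1,k]$, use $\ell_{2L/3}$. At $j_1$ we have $\mu'\ell_{2L/3}=(2/3-o(1))\mu\lambda>e^{-1/2}\mu\lambda$. At $k$ we have $\mu'\ell_{2L/3}=(1-s-o(s))\mu\lambda>e^{-3s}\mu\lambda=e^{kR}$.
\end{enumerate}
This proves the claim.

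Thus, given that there are at most $k$ strong users, they satisfy~\eqref{eq:joint} with probability $1-O(1/\lambda)$. Their number is Poisson with mean $\theta=\lambda e^{-\tau}=\lambda(1-o(s))$. Bernstein's inequality gives
\[
1-F_{k-1}(\theta)\le\exp\Big(-\frac{\lambda s^2}{2(1+s/3)}\Big)=O(\lambda^{-1/2})=o(s).
\]
Hence $\TJ\ge(1-O(1/\lambda))\,\theta F_{k-1}(\theta)=\lambda(1-o(s))$. The outage limit is met, and
\[
R\TJ\ge(L-3s)(1-s-o(s))=L-(1+o(1))Ls .
\]
Together with the converse, this proves the theorem.\hfill$\blacksquare$

\end{document}
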